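\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ord}{\mathrm{ord}}
\renewcommand{\div}{\mathrm{div}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[The spectral lower bound for divisorial gonality]{A short proof of the spectral lower bound for divisorial gonality, with the optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a compact metric graph with spectral gap $\lambda_1$, total length $\mu$ and maximum valence $d_{\max}$, and suppose that $\Gamma$ has a simple graph model whose edges have length at least $\ell$. Amini and Kool showed that the divisorial gonality of $\Gamma$ satisfies
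\[\gamma_{\div}(\Gamma)\geq C\,\frac{\lambda_1\,\ell\,\mu}{d_{\max}}\]
with $C=1/1024$. We give a short self-contained proof, which uses no tree-decompositions, no reduced divisors and no discrete Laplacian. It yields $C=2/\pi^2$, which is best possible.
\end{abstract}

\maketitle

\section{Introduction}

A compact Riemann surface with large area and large spectral gap admits no branched covering of small degree onto the sphere: by Yang--Yau~\cite{YY}, the degree is at least the product of these two quantities divided by $8\pi$. Cornelissen, Kato and Kool~\cite{CKK} found an analogue for harmonic morphisms from graphs to trees, and applied it to Drinfeld modular curves. Amini and Kool~\cite[Theorem 1.1]{AK} then proved that the divisorial gonality of every compact metric graph $\Gamma$ satisfies
\begin{equation}\label{eq:AK}
\gamma_{\div}(\Gamma)\geq C\,\frac{\lambda_1(\Gamma)\,\ell_{\min}(\Gamma)\,\mu(\Gamma)}{d_{\max}},
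\end{equation}
with $C=1/1024$. Here $\lambda_1(\Gamma)$ is the smallest positive eigenvalue of the Laplacian, $\mu(\Gamma)$ is the total length, $d_{\max}$ is the largest valence of a point, and $\ell_{\min}(\Gamma)$ is the largest $\ell$ for which $\Gamma$ has a simple graph model with all edges of length at least $\ell$. (The definitions are recalled at the end of this introduction.)

\medskip

The purpose of this paper is to give a direct proof of~\eqref{eq:AK}, in the following form.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a metric graph and let $V$ be a vertex set of $\Gamma$ with $|V|\geq 2$, whose points are at pairwise distance at least $\ell>0$. Then
\[\gamma_{\div}(\Gamma)\geq \frac{2}{\pi^2}\cdot\frac{\lambda_1(\Gamma)\,\ell\,\mu(\Gamma)}{d_{\max}}.\]
\end{thm}

Taking for $V$ the vertices of a simple graph model, we get~\eqref{eq:AK} with $C=2/\pi^2$. A segment shows that no larger constant is possible, see Section~\ref{sec:opt}.

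\medskip

The proof rests on one observation. Consider the compact connected subsets of $\Gamma$ which support a function with Rayleigh quotient smaller than $\lambda_1(\Gamma)$. By the min-max principle, any two of them meet, so they form a bramble. A divisor of positive rank and degree $k$ provides $k$ points which hit all the members of a bramble. This gives the following statement, in which neither edge lengths nor valences appear.

\begin{thm}\label{thm:dirichlet}
Every metric graph $\Gamma$ contains a set $S$ of at most $\gamma_{\div}(\Gamma)$ points such that
\[\lambda_1(\Gamma)\int_\Gamma\varphi^2\,dx\leq\int_\Gamma|\varphi'|^2\,dx\]
for every Lipschitz function $\varphi$ which vanishes on $S$.
\end{thm}

Theorem~\ref{thm:main} is this inequality for a single function, the sine of a truncated distance to $S$.

\medskip

Let us compare this with earlier work. The proof in~\cite{AK} also begins with a hitting theorem for brambles. It then passes to a finite model, proves a duality theorem between strong brambles and weak tree-decompositions, compares weak tree-width with tree-width, applies the spectral bound on tree-width of Chandran--Subramanian~\cite{CS}, and finally compares the spectral gap of a suitable subdivision with that of $\Gamma$. The middle of this chain can be shortened. Van Dobben de Bruyn and Gijswijt~\cite{dBG} bound gonality from below by tree-width, using Seymour--Thomas duality~\cite{ST}, and Gima, Hanaka, Noro, Ono and Otachi~\cite{GHNOO} derive an improvement of~\cite{CS} from balanced separators. For finite graphs, Dutta and Jensen~\cite{DJ} avoid tree-width: they obtain a balanced separator by hitting all the connected sets with many vertices. To reach~\eqref{eq:AK}, each of these routes still has to carry both the gonality and the spectral gap from $\Gamma$ to a finite graph.

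Of all these steps we keep only the hitting theorem, for which we give a complete and shorter proof in Section~\ref{sec:bramble}. The others become unnecessary once the bramble is defined by Rayleigh quotients on $\Gamma$ itself. We have not found this bramble, Theorem~\ref{thm:dirichlet}, or the optimal constant in the literature. The results of~\cite{AK} on finite and random graphs are not needed, and are not reproved here.

\medskip

The two subsections below contain all the background that we use.

\subsection{Metric graphs and their divisors}
A \emph{metric graph} $\Gamma$ is the compact metric space obtained from a finite connected graph, with at least one edge, by giving each edge a positive length. We write $\dist$ for the path metric. The \emph{valence} of a point is the number of directions leaving it. Interior points of edges have valence two, so $d_{\max}\geq 2$. A \emph{vertex set} is a finite non-empty set $V\subset\Gamma$ containing every point of valence other than two. It cuts $\Gamma$ into edges, and the resulting graph is a \emph{model} of $\Gamma$. A model is \emph{simple} if it has no loops and no parallel edges, in which case it has at least two vertices.

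A \emph{divisor} is a finite sum $D=\sum_p D(p)(p)$ of points of $\Gamma$ with integer coefficients. Its degree is $\sum_pD(p)$, and its support is $\supp(D)=\{p: D(p)\neq0\}$. A \emph{rational function} is a continuous function $f:\Gamma\to\mathbb R$ which is piecewise linear, with finitely many pieces and integer slopes. We write $\ord_p(f)$ for the sum of the outgoing slopes of $f$ at $p$. The divisor $\div(f)=\sum_p\ord_p(f)(p)$ has degree zero. The \emph{linear system} $|D|$ consists of the divisors of the form $D+\div(f)$ whose coefficients are all non-negative.

A divisor $D$ has \emph{positive rank} if every point of $\Gamma$ lies in the support of some member of $|D|$. The \emph{divisorial gonality} $\gamma_{\div}(\Gamma)$ is the least degree of such a divisor.

\subsection{The spectral gap}
Functions are real-valued, and integrals are taken with respect to the length measure $dx$. The number $\lambda_1=\lambda_1(\Gamma)$ is the minimum of $\int_\Gamma|\varphi'|^2dx\big/\int_\Gamma\varphi^2dx$ over the non-zero Lipschitz functions of mean zero, see e.g.~\cite{KKMM}. For a Lipschitz function $\varphi$, put
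\[Q(\varphi):=\int_\Gamma\bigl(|\varphi'|^2-\lambda_1\varphi^2\bigr)\,dx.\]
Thus
\begin{equation}\label{eq:var}
Q(\varphi)\geq0\qquad\text{whenever}\qquad\int_\Gamma\varphi\,dx=0.
\end{equation}

\section{Hitting sets and divisors of positive rank}\label{sec:bramble}

In this section we prove the only fact about divisors that we need.

\begin{defi}[Bramble]
A \emph{bramble} in $\Gamma$ is a family $\mathcal F$, possibly infinite, of non-empty compact connected subsets of $\Gamma$, any two of which meet. A \emph{hitting set} for $\mathcal F$ is a set which meets every member of $\mathcal F$.
\end{defi}

\begin{thm}\label{thm:hit}
Every bramble in $\Gamma$ has a hitting set of at most $\gamma_{\div}(\Gamma)$ points.
\end{thm}

\begin{remark}
For finite families this is~\cite[Theorem 2.2]{AK}, which extends a result of van Dobben de Bruyn~\cite{DB}; see also~\cite{dBG,HJJS}. The extremal choice of a divisor and the truncation of a rational function in the proof below are taken from~\cite{AK}. We shorten the argument by truncating at one level, fixed from the start, and by using the maximum principle in place of reduced divisors.
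\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
Let $D$ be a divisor of positive rank and degree $k=\gamma_{\div}(\Gamma)$. Assume first that the bramble $\mathcal F$ is finite. Choose $E\in|D|$ whose support meets as many members of $\mathcal F$ as possible, and suppose that it misses some $X\in\mathcal F$. Pick $q\in X$ and a rational function $f$ with $E+\div(f)\geq(q)$. After adding a constant to $f$, we have $\max_Xf=0$. Put
\[A:=\{f\leq0\}\supseteq X,\qquad g:=\max(f,0),\qquad E':=E+\div(g).\]
Outside $A$, the divisor $E'$ agrees with $E+\div(f)\geq0$. At a point of $A$ the outgoing slopes of $g$ are non-negative, and at a point of the boundary $\partial A$ at least one of them is positive. Hence $E'\in|D|$, and
\[\supp(E')\supseteq\partial A\cup\bigl(A\cap\supp(E)\bigr).\]
Each $Y\in\mathcal F$ meets $X$, and therefore meets $A$. Being connected, $Y$ either meets $\partial A$ or lies in the interior of $A$. In both cases, if $Y$ meets $\supp(E)$ then it meets $\supp(E')$. By the choice of $E$, it follows that $X$ misses $\supp(E')$. So $X$ lies in the interior of $A$.

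Now let $x\in X$ be a zero of $f$. The outgoing slopes of $f$ at $x$ are non-positive, while their sum is $\ord_x(f)\geq-E(x)=0$. So $f$ vanishes on a neighborhood of $x$ in $\Gamma$. The zeros of $f$ in $X$ thus form a non-empty, open and closed subset of $X$, which must be all of $X$. In particular $f$ vanishes near $q$, contradicting $\ord_q(f)\geq1$. This proves that $\supp(E)$, which has at most $k$ points, is a hitting set.

For an arbitrary bramble $\mathcal F$, consider the closed subsets
\[\{(p_1,\dots,p_k)\in\Gamma^k: p_i\in X\text{ for some }i\},\qquad X\in\mathcal F,\]
of the compact space $\Gamma^k$. By the finite case, any finitely many of them have a common point. Hence they all do.
\end{proof}

\section{Brambles and the spectral gap}\label{sec:spectral}

In this section we prove Theorem~\ref{thm:dirichlet}. The following lemma is a standard case of the min-max principle.

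\begin{lemma}\label{lem:minmax}
If two Lipschitz functions satisfy $\varphi\psi=0$, then $Q(\varphi)\geq0$ or $Q(\psi)\geq0$.
\end{lemma}

\begin{proof}
The derivative of a Lipschitz function vanishes almost everywhere on its zero set, so $\varphi'\psi'=0$ almost everywhere. Choose $(a,b)\neq(0,0)$ such that $a\varphi+b\psi$ has mean zero. By~\eqref{eq:var}, $0\leq Q(a\varphi+b\psi)=a^2Q(\varphi)+b^2Q(\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dirichlet}]
Let $\mathcal F$ be the family of compact connected sets $X\subseteq\Gamma$ for which there is a Lipschitz function $\psi$ on $\Gamma$, vanishing outside $X$, with $Q(\psi)<0$. By Lemma~\ref{lem:minmax}, $\mathcal F$ is a bramble. By Theorem~\ref{thm:hit}, it has a hitting set $S$ with $|S|\leq\gamma_{\div}(\Gamma)$.

Let $\varphi$ be a Lipschitz function vanishing on $S$, and let $\varepsilon>0$. The function $\varphi_\varepsilon:=\max(|\varphi|-\varepsilon,0)$ vanishes on small open balls around the points of $S$. The complement of these balls has finitely many connected components $X_1,\dots,X_n$, all compact. They miss $S$, so none of them belongs to $\mathcal F$. Each function $\varphi_\varepsilon\mathbf 1_{X_i}$ is Lipschitz, because $\varphi_\varepsilon$ vanishes on $\partial X_i$. Therefore $Q(\varphi_\varepsilon)=\sum_iQ(\varphi_\varepsilon\mathbf 1_{X_i})\geq0$, which gives
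\[\lambda_1\int_\Gamma\varphi_\varepsilon^2\,dx\leq\int_\Gamma|\varphi_\varepsilon'|^2\,dx\leq\int_\Gamma|\varphi'|^2\,dx.\]
We conclude by letting $\varepsilon\to0$.
\end{proof}

\section{Proof of the lower bound and optimality of the constant}

\subsection{Proof of Theorem~\ref{thm:main}}
Put $\omega:=\pi/\ell$. For $p\in\Gamma$, define
\[\rho_p(x):=\min\bigl(\dist(x,p),\,\ell/2\bigr),\qquad\psi_p:=\cos(\omega\rho_p).\]
The function $\psi_p$ vanishes outside the open ball $B(p)$ of radius $\ell/2$ around $p$. We need two elementary estimates.

\begin{claim}\label{claim}
\textup{(1)} For every $p\in\Gamma$, we have $\int_\Gamma\psi_p^2\,dx\leq d_{\max}\,\ell/4$.

\textup{(2)} We have $\lambda_1\leq\omega^2$.
\end{claim}

Assume this for the moment. Let $S$ be given by Theorem~\ref{thm:dirichlet}; it is non-empty since $Q(1)<0$. Put $\rho:=\min_{p\in S}\rho_p$. The function $\sin(\omega\rho)$ vanishes on $S$, and $|\rho'|\leq1$, so Theorem~\ref{thm:dirichlet} gives
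\[\lambda_1\int_\Gamma\sin^2(\omega\rho)\,dx\leq\omega^2\int_\Gamma\cos^2(\omega\rho)\,dx.\]
Add $\lambda_1\int_\Gamma\cos^2(\omega\rho)\,dx$ to both sides. Since $\cos^2(\omega\rho)\leq\sum_{p\in S}\psi_p^2$, we get
\[\lambda_1\,\mu(\Gamma)\leq(\omega^2+\lambda_1)\sum_{p\in S}\int_\Gamma\psi_p^2\,dx\leq2\omega^2\cdot\gamma_{\div}(\Gamma)\cdot\frac{d_{\max}\,\ell}{4}=\frac{\pi^2\,d_{\max}}{2\ell}\,\gamma_{\div}(\Gamma).\]
This is the inequality of Theorem~\ref{thm:main}. It remains to check the two estimates.

\begin{proof}[Proof of Claim~\ref{claim}]
(1) The integral of $\psi_p^2$ along a shortest path starting at $p$ is at most $\int_0^{\ell/2}\cos^2(\omega t)\,dt=\ell/4$. So it suffices to cover $B(p)$ by at most $d_{\max}$ such paths. The ball $B(p)$ contains at most one point of $V$. If $B(p)\setminus\{p\}$ contains none, one path for each direction at $p$ is enough. Otherwise $p$ has valence two, and $B(p)$ contains a unique vertex $v$. Fix a shortest path $P$ from $p$ to $v$. Every point of $B(p)$ is reached from $p$ by a shortest path which either starts along $P$, or starts in the other direction and avoids $v$. Paths of the first kind branch only at $v$, in at most $d_{\max}-1$ ways, and paths of the second kind do not branch. So $d_{\max}$ paths are enough.

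\smallskip

(2) Let $v\in V$, and cut every edge at its midpoint. The function $\psi_v$ vanishes outside the half-edges at $v$. On each of these, the distance to $v$ is the arc length $t$ from $v$. The contribution of such a half-edge to $\int_\Gamma(\omega^2\psi_v^2-|\psi_v'|^2)\,dx$ is therefore
\[\omega^2\int_0^a\bigl(\cos^2(\omega t)-\sin^2(\omega t)\bigr)\,dt=\frac\omega2\sin(2\omega a)\geq0,\]
where $a$ is the minimum of its length and $\ell/2$. Hence $Q(\psi_v)\leq(\omega^2-\lambda_1)\int_\Gamma\psi_v^2\,dx$. For two distinct vertices $u$ and $v$ we have $\psi_u\psi_v=0$, so Lemma~\ref{lem:minmax} gives $\lambda_1\leq\omega^2$.
\end{proof}

\begin{remark}
Estimates such as Claim~\ref{claim}(2) are well known, cf.~\cite[Theorem 4.2]{KKMM}. The computation with $\sin(\omega\rho)$ is a continuous counterpart of the one in~\cite{GHNOO}, where the test function has modulus one outside a balanced separator.
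\end{remark}

\begin{remark}
The abstract of~\cite{AK} states~\eqref{eq:AK} in terms of the least length $\ell_{\min}^{\mathrm{geo}}$ of a geodesic between points of valence other than two. If there are at least two such points, we can take them as $V$, and Theorem~\ref{thm:main} gives that version with the same constant $2/\pi^2$. If there is only one, then $\Gamma$ is a bouquet of loops. Reading $\ell_{\min}^{\mathrm{geo}}$ as the length of the shortest loop, and adding the midpoint of a loop to $V$, we get the constant $1/\pi^2$ in this case.
\end{remark}

\subsection{Optimality of the constant}\label{sec:opt}
A segment of length $\ell$ has $\gamma_{\div}=1$, $\lambda_1=\pi^2/\ell^2$, $\ell_{\min}=\mu=\ell$ and, because of its interior points, $d_{\max}=2$. Thus~\eqref{eq:AK} is an equality for $C=2/\pi^2$, and fails for any larger $C$.

Theorem~\ref{thm:main} is in fact sharp for every value of $d_{\max}$. Let $\Gamma$ consist of two vertices $u$ and $v$ joined by $d\geq2$ edges of length $\ell$, so that $\mu(\Gamma)=d\ell$ and $d_{\max}=d$. A function on $\Gamma$ is the orthogonal sum of its average over the $d$ edges and of a function vanishing at $u$ and $v$. The eigenvalues of $\Gamma$ are therefore the Neumann and Dirichlet eigenvalues of $[0,\ell]$, and $\lambda_1=\pi^2/\ell^2$. With $V=\{u,v\}$, Theorem~\ref{thm:main} gives $\gamma_{\div}(\Gamma)\geq2$. Equality holds, because the linear system of $(u)+(v)$ contains $(x)+(x')$ whenever $x$ and $x'$ lie on the same edge and are symmetric about its midpoint.

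\end{document}
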